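\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{eg}[df]{Example}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}

\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\ovl}{\overline}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\im}{\mathbf i}
\numberwithin{equation}{section}

\title{Descent of unitarity to vertex operator subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Unitarity passes from a strongly rational VOA to its simple extensions. We study the opposite direction. Let $U$ be a simple unitary VOA and let $V$ be a subalgebra, not assumed to be compatible with the unitary structure. We prove that a self-dual $V$ is a unitary subalgebra if and only if the canonical $V$-linear projection of $U$ onto $V$ is bounded. No rationality is needed. When $U$ is strongly rational we prove a dichotomy for all subalgebras: either $V$ equals its PCT conjugate, or the two are asymptotically orthogonal at high energy. As a consequence we obtain necessary and sufficient conditions for a strongly rational conformal subalgebra of $U$ to admit a unitary structure. Whether these conditions always hold is left open.
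\end{abstract}

\section{Introduction}

Gui \cite{Gui19} showed that unitary extensions of a completely unitary vertex operator algebra (VOA) correspond to commutative Q-systems and are again completely unitary. The hypotheses of this theorem have since been removed. By Carpi--Gaudio--Giorgetti--Hillier \cite{CGGH23}, the unitarity of a simple CFT-type extension is automatic. By \cite{OA26}, every strongly rational unitary VOA is completely unitary; see also Dong--Ren--Xu--Zhu \cite{DRXZ26}. Thus unitarity always ascends along conformal inclusions of strongly rational VOAs.

Much less is known about descent. If $U$ is unitary and $V\subset U$ is a strongly rational conformal subalgebra, is $V$ unitary? For $V=U^G$ with $G$ finite the answer is yes, since $G$ can be conjugated into the compact group of unitary automorphisms. A general subalgebra has no group attached to it. The question is an analogue of Mostow's theorem on self-adjoint subgroups \cite{Mos55}, and is related to the conjecture that every holomorphic VOA is unitary (\cite{CC26} conjecture 14.1).

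We do not answer this question, nor that conjecture. What we prove is a partial converse of the extension theorem: two rigidity results, showing that a subalgebra which is not compatible with the unitary structure must be very far from compatible.

\subsubsection*{Two criteria for unitary subalgebras}

Let $U$ be a simple unitary VOA with PCT operator $\Theta$. By a \textbf{subalgebra} we mean a vertex subalgebra $V$ stable under $L_0$ and $L_1$. It need not contain the conformal vector. It is a \textbf{unitary subalgebra} if $\Theta V=V$. It is \textbf{self-dual} if the invariant bilinear form of $U$ is non-degenerate on $V$. In the latter case this form defines a projection $E_V:U\to V$ which commutes with the vertex operators of $V$. It is the algebraic counterpart of a conditional expectation.

\begin{thm}\label{A}
Let $U$ be a simple unitary VOA and let $V$ be a self-dual subalgebra. Then $V$ is a unitary subalgebra if and only if $E_V$ is bounded. In particular, $\|E_V\|$ is either $1$ or $\infty$.
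\end{thm}

For rational $U$, control of a positive proportion of the states is already enough. Let $P_V$ be the orthogonal projection onto $V$, and set
\[
\tau_\beta(X)=\frac{\Tr_U(Xe^{-\beta L_0})}{\Tr_U(e^{-\beta L_0})}\qquad(\beta>0).
\]
On each weight space, the trace of $P_VP_{\Theta V}$ is the sum of the squared cosines of the principal angles between $V$ and $\Theta V$.

\begin{thm}\label{B}
Let $U$ be a strongly rational unitary VOA and let $V$ be any subalgebra. If $\Theta V\neq V$, then
\[
\lim_{\beta\to0}\tau_\beta(P_VP_{\Theta V})=0.
\]
\end{thm}

Here $V$ is not required to be rational, simple, or self-dual. Combining these theorems with the extension theorem gives the following.

\begin{thm}\label{C}
Let $U$ be a strongly rational unitary VOA and let $V\subset U$ be a strongly rational subalgebra with the same conformal vector. The following are equivalent.
\begin{enumerate}
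\item[(a)] $V$ admits a unitary structure.
\item[(b)] For some $g\in\Aut(U)$, $gV$ is a unitary subalgebra.
\item[(c)] For some $g\in\Aut(U)$, $gE_Vg^{-1}$ is bounded.
\item[(d)] For some $g\in\Aut(U)$, $\limsup_{\beta\to0}\tau_\beta(P_{gV}P_{\Theta gV})>0$.
\end{enumerate}
If they hold, then $V$ is completely unitary and $U$ is given by a Q-system in its category of unitary modules.
\end{thm}

The automorphism $g$ cannot be omitted (example \ref{ex}).

The proofs draw on several earlier ideas. Letting the frequency of the modes tend to infinity is the method by which Kac--M\"oseneder Frajria--Papi \cite{KMP26} deduce the unitarity of a VOA from that of one module. Here it makes a non-self-adjoint field normal in the limit, so that Fuglede's theorem \cite{Fug50} applies. The trace identity in lemma \ref{hankel} is a Gibbs state version of the classical relation between Hankel operators and self-commutators, as used by Berger--Shaw \cite{BS73}. High temperature traces of zero modes are also used, for a different purpose, in \cite{DRXZ26}.

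\subsubsection*{Outline of the paper}

Chapter 1 fixes notation and collects the results that we quote. In chapter 2 we prove a Fuglede-type theorem for vertex operators and deduce theorem \ref{A}. In chapter 3 we prove a law of large numbers for modes in the Gibbs state, and then theorems \ref{B} and \ref{C}.

\section{Subalgebras of unitary VOAs}

\subsection{Modes and invariant forms}

We follow \cite{CKLW18} for unitary VOAs. Let $U=\bigoplus_{n\geq0}U_n$ be simple and unitary, so that $U_0=\mathbb C\Omega$. The inner product $\bk{\cdot|\cdot}$ is linear in the first variable, and $\|\Omega\|=1$. The invariant bilinear form is $(a,b)=\bk{a|\Theta b}$.

For $a\in U_h$ write $Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-h}$. Thus $a_n$ lowers the weight by $n$, and $a_n\Omega=0$ for $n>-h$. For $b\in U_{h'}$,
\begin{equation}\label{comm}
[a_m,b_n]=\sum_{j=0}^{h+h'-1}\binom{m+h-1}{j}(a_{(j)}b)_{m+n},\qquad a_{(j)}b\in U_{h+h'-1-j}.
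\end{equation}

Let $Q_h=U_h\cap\ker L_1$ be the space of quasi-primary vectors of weight $h$. For $a\in Q_h$ set $\ovl a=(-1)^h\Theta a$. This is an antiunitary involution of $Q_h$, and
\begin{equation}\label{adj}
a_n^\dagger=\ovl a_{-n}.
\end{equation}
For $k\geq h\geq1$ we have $a_{-k}\Omega=L_{-1}^{k-h}a/(k-h)!$. The $\mathfrak{sl}_2$ relations therefore give
\begin{equation}\label{norm}
\bk{a_{-k}\Omega|b_{-k}\Omega}=\binom{k+h-1}{2h-1}\bk{a|b}\qquad(a,b\in Q_h).
\end{equation}

A subalgebra $V$ is stable under $L_{-1}$, because $L_{-1}a=a_{(-2)}\Omega$. Hence it is a submodule of the unitary $\mathfrak{sl}_2$-module $U$, and is generated under $L_{-1}$ by the spaces $V\cap Q_h$. Put
\[
V^\circ=\{u\in U:(u,V)=0\}=(\Theta V)^\perp.
\]

\begin{lm}\label{basic}
The space $V^\circ$ is stable under $L_0,L_{\pm1}$ and under the modes of $V$. Moreover, $w_nV\subset V^\circ$ for every homogeneous $w\in V^\circ$ and every $n$.
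\end{lm}

\begin{proof}
The transposes of $L_0,L_{\pm1}$ for the bilinear form are $L_0,L_{\mp1}$. The transpose of $v_n$, for $v\in V\cap Q_h$, is $(-1)^hv_{-n}$. All of these preserve $V$, which proves the first claim. The second follows from the skew symmetry $Y(w,z)v=e^{zL_{-1}}Y(v,-z)w$.
\end{proof}

If $V$ is self-dual then $U=V\oplus V^\circ$, and $E_V$ is defined to be the projection onto $V$ along $V^\circ$. By lemma \ref{basic}, it commutes with $L_0,L_{\pm1}$ and with the modes of $V$.

\subsection{Results on strongly rational VOAs}\label{quoted}

A VOA is \textbf{strongly rational} if it is simple, self-dual, CFT-type, rational and $C_2$-cofinite. The following results are needed only in chapter 3. In all of them $U$ is strongly rational and unitary.

\begin{enumerate}
\item[(R1)] Every irreducible $U$-module other than $U$ has positive lowest weight (\cite{DRXZ26} proposition 3). The fields of $U$ satisfy polynomial energy bounds (\cite{WY26} theorem 1.1).

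\item[(R2)] (Zhu \cite{Zhu96}.) Let $U=\bigoplus U_{[h]}$ be Zhu's second grading, and let $a[n]$ denote the modes of $Y(e^{zL_0}a,e^z-1)$. Then $U_h\subset\bigoplus_{j\leq h}U_{[j]}$, and $a[n]b\in U_{[h+h'-n-1]}$ for $a\in U_{[h]}$, $b\in U_{[h']}$. Let $o(a)$ be the linear extension of $a\mapsto a_0$. For an irreducible module $M$ and $q=e^{2\pi\im\sigma}$, set
\[
Z_M(a;\sigma)=\Tr_M\,o(a)q^{L_0-c/24},\qquad Z_M(a,b;\sigma)=\Tr_M\,o(a)o(b)q^{L_0-c/24}.
\]
These series converge on the upper half plane, and
\begin{gather}
Z_U(a;-1/\sigma)=\sigma^h\sum_MS_MZ_M(a;\sigma)\qquad(a\in U_{[h]}),\label{mod}\\
Z_M(a,b;\sigma)=Z_M(a[-1]b;\sigma)-\sum_{j\geq1}\mathsf E_{2j}(\sigma)Z_M(a[2j-1]b;\sigma).\label{rec}
\end{gather}
The constants $S_M$ do not depend on $a$, and $S_U\neq0$ by \cite{Hua08}. The Eisenstein series $\mathsf E_{2j}$ is modular of weight $2j$ for $j\geq2$, while $\mathsf E_2(-1/\sigma)-\sigma^2\mathsf E_2(\sigma)$ is a constant multiple of $\sigma$.

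\item[(R3)] $U$ is completely unitary \cite{OA26}. Every simple CFT-type conformal extension of $U$ has a unitary structure extending that of $U$ \cite{CGGH23}, and is then given by a commutative Q-system \cite{Gui19}.

\item[(R4)] Any two normalized invariant inner products on $U$ are related by an automorphism of $U$ (\cite{CKLW18} chapter 5).
\end{enumerate}

\section{Bounded projections}

In this chapter $U$ is an arbitrary simple unitary VOA.

\subsection{The high frequency limit}

Fix $h\geq1$. Let $\mathcal F$ be the symmetric Fock space over the finite-dimensional Hilbert space $Q_h$. Denote its vacuum by $\Omega_\infty$ and its creation operators by $c(a)$, so that $[c(b)^\dagger,c(a)]=\bk{a|b}$. For $k\geq h$ define operators on $U$ by
\[
c_k(a)=\binom{k+h-1}{2h-1}^{-1/2}a_{-k}\qquad(a\in Q_h).
\]
If $p$ is a noncommutative polynomial in the symbols $c(a)$ and $c(a)^\dagger$, let $p_k$ be the result of substituting $c_k(a)$ and $c_k(a)^\dagger$ for them.

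\begin{lm}\label{gauss}
For every such $p$ we have $\lim_{k\to\infty}\bk{p_k\Omega|\Omega}=\bk{p\,\Omega_\infty|\Omega_\infty}$.
\end{lm}

\begin{proof}
By a \emph{letter} we mean a sequence of operators $k^{1/2-d}a_{mk}$, where $a\in U_d$, $d\geq1$ and $m\in\mathbb Z$ are fixed. Take two letters with data $(a,d,m)$ and $(b,d',m')$, and apply \eqref{comm}. The binomial coefficient in the $j$-th term is a polynomial in $k$ of degree at most $j$.

The term $j=d+d'-1$ is a scalar. It converges as $k\to\infty$, and it vanishes unless $m+m'=0$. Every other term involves a vector of weight $e=d+d'-1-j\geq1$, and
\[
k^{1-d-d'+j}=k^{-1/2}\,k^{1/2-e}.
\]
Hence the commutator of two letters is a convergent scalar plus a finite combination of letters with coefficients $O(k^{-1/2})$.

Consider the vacuum expectation of a nonempty word in letters. If all the integers $m$ are negative, it vanishes. Otherwise, commute the last letter with $m\geq0$ to the right, where it kills $\Omega$. The words that result are shorter. By induction on the length, all vacuum expectations are bounded in $k$, and their limits are computed by keeping only the scalar terms of the commutators.

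Up to convergent factors, $c_k(a)$ and $c_k(a)^\dagger$ are letters with $m=-1$ and $m=1$. By \eqref{adj} and \eqref{norm}, the scalar term of $[c_k(b)^\dagger,c_k(a)]$ is $\bk{a|b}$. The commutators of two creation or two annihilation operators have no scalar term. These are the rules that compute expectations in $\mathcal F$.
\end{proof}

\subsection{A Fuglede theorem for vertex operators}

\begin{thm}\label{fug}
Let $T:U\to U$ be a bounded linear map which commutes with $L_0,L_{\pm1}$ and fixes $\Omega$. Let $y\in Q_h$ with $h\geq1$. If $T$ commutes with every mode of $y$, then $T\ovl y=\ovl y$.
\end{thm}

\begin{proof}
Fix a free ultrafilter on $\mathbb N$. By lemma \ref{gauss}, the limit of $\bk{Tp_k\Omega|p'_k\Omega}$ along it has absolute value at most $\|T\|\,\|p\,\Omega_\infty\|\,\|p'\Omega_\infty\|$. So there is a bounded operator $T_\infty$ on $\mathcal F$ with
\[
\bk{T_\infty p\,\Omega_\infty|p'\Omega_\infty}=\lim_k\bk{Tp_k\Omega|p'_k\Omega}.
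\]
Clearly $T_\infty\Omega_\infty=\Omega_\infty$. Since $T$ preserves $Q_h$ and commutes with $L_{-1}$, formula \eqref{norm} gives
\begin{equation}\label{one}
\bk{T_\infty c(a)\Omega_\infty|c(b)\Omega_\infty}=\bk{Ta|b}\qquad(a,b\in Q_h).
\end{equation}

Put $\Phi(a)=c(a)+c(\ovl a)^\dagger$, which is linear in $a$. The inner product is real on the real subspace $\{a=\ovl a\}$ of $Q_h$. We may therefore identify $\mathcal F$ with $L^2$ of a Gaussian measure on that subspace. The finite-particle vectors become the polynomials, and $\Phi(a)$ becomes multiplication by a complex linear function. Thus the closure of $\Phi(y)$ is a normal operator, its adjoint is the closure of $\Phi(\ovl y)$, and the finite-particle vectors form a core for both.

By \eqref{adj}, $\Phi(y)_k$ is a multiple of $y_{-k}+y_k$, so it commutes with $T$. In the limit,
\[
\bk{T_\infty\Phi(y)\xi|\eta}=\bk{T_\infty\xi|\Phi(\ovl y)\eta}
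\]
for all finite-particle vectors $\xi,\eta$. By the core property, $T_\infty\Phi(y)\subset\Phi(y)T_\infty$ for the closed operator $\Phi(y)$.

Fuglede's theorem \cite{Fug50} states that a bounded operator commuting with a possibly unbounded normal operator also commutes with its adjoint. Hence $T_\infty\Phi(\ovl y)\subset\Phi(\ovl y)T_\infty$. Applying this to $\Omega_\infty$ gives $T_\infty c(\ovl y)\Omega_\infty=c(\ovl y)\Omega_\infty$. By \eqref{one}, $\bk{T\ovl y|b}=\bk{\ovl y|b}$ for all $b\in Q_h$. Since $T\ovl y\in Q_h$, we conclude that $T\ovl y=\ovl y$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
If $\Theta V=V$ then $V^\circ=V^\perp$, so $E_V=P_V$ has norm $1$. Conversely, assume that $E_V$ is bounded. Theorem \ref{fug} applies to $T=E_V$ and to every $y\in V\cap Q_h$ with $h\geq1$. It gives $\ovl y=E_V\ovl y\in V$. These vectors and $\Omega$ generate $V$ under $L_{-1}$, which commutes with $\Theta$. Hence $\Theta V\subset V$, and equality holds because $\Theta^2=1$.
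\end{proof}

\section{Asymptotic orthogonality}

In this chapter $U$ is strongly rational and unitary. We work in the algebra generated by the modes of $U$ and the bounded weight-preserving operators. By (R1) and (R2), all the traces below converge absolutely. Write $\|X\|_\beta^2=\tau_\beta(X^\dagger X)$. If $X$ lowers the weight by $k$, then
\begin{equation}\label{kms}
\tau_\beta(YX)=e^{-\beta k}\tau_\beta(XY).
\end{equation}

\subsection{A law of large numbers for modes}

For $a\in U_h$ define the rescaled modes
\[
z(a)=\beta^ha_0\quad(h\geq0),\qquad x(a,k)=\beta^{h-1/2}a_k\quad(h\geq1,\ k\neq0).
\]

\begin{lm}\label{zero}
For homogeneous $a,b$, the limit $m(a)=\lim_{\beta\to0}\tau_\beta(z(a))$ exists, and $\tau_\beta(z(a)z(b))\to m(a)m(b)$.
\end{lm}

\begin{proof}
Let $\sigma=2\pi\im/\beta$, so that $e^{2\pi\im(-1/\sigma)}=e^{-\beta}$. First take $a\in U_{[h]}$ and $b\in U_{[h']}$. By \eqref{mod}, \eqref{rec} and the transformation laws of the Eisenstein series,
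\[
Z_U(a,b;-1/\sigma)=\sigma^{h+h'}\sum_MS_MZ_M(a,b;\sigma)+C\sigma^{h+h'-1}\sum_MS_MZ_M(a[1]b;\sigma)
\]
for a constant $C$. By (R1), as $\beta\to0$ the coefficient of $q^{-c/24}$ in these sums comes only from $\Omega\in U$, and all other terms are exponentially smaller. Divide this identity and \eqref{mod} by $Z_U(\Omega;-1/\sigma)\sim S_Uq^{-c/24}$. We obtain
\begin{gather*}
\beta^h\tau_\beta(o(a))\to(2\pi\im)^h\bk{o(a)\Omega|\Omega},\\
\beta^{h+h'}\tau_\beta(o(a)o(b))\to(2\pi\im)^{h+h'}\bk{o(a)o(b)\Omega|\Omega}.
\end{gather*}
The second limit factorizes because zero modes preserve $\mathbb C\Omega$. For $a\in U_h$ and $b\in U_{h'}$, decompose them according to Zhu's grading. The components of lower degree do not contribute to the limits.
\end{proof}

Let $\beta\to0$ along a sequence. Let $k,l$ be nonzero integers depending on $\beta$, with $\beta k\to t$ and $\beta l$ bounded. For $a\in U_h$ and $b\in U_{h'}$, formula \eqref{comm} gives
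\begin{align}
[x(a,k),x(b,-k)]&=\sum_j\Big(\frac{t^j}{j!}+o(1)\Big)z(a_{(j)}b),\label{c1}\\
[x(a,k),x(b,l)]&=\beta^{1/2}\sum_jO(1)\,x(a_{(j)}b,k+l)\qquad(k+l\neq0),\label{c2}\\
[x(a,k),z(b)]&=\beta\sum_jO(1)\,x(a_{(j)}b,k).\label{c3}
\end{align}
Here $o(1)$ and $O(1)$ denote scalars. Terms with $a_{(j)}b\in\mathbb C\Omega$ are absent from the last two sums. By \eqref{kms}, if $X$ lowers the weight by $k$ then
\begin{equation}\label{red}
(1-e^{-\beta k})\,\tau_\beta(Y_1XY_2)=\tau_\beta(Y_1[X,Y_2])+e^{-\beta k}\tau_\beta([X,Y_1]Y_2).
\end{equation}
In particular, when $t\neq0$,
\begin{equation}\label{two}
\tau_\beta\big(x(a,k)x(b,-k)\big)\to\frac{p_{a,b}(t)}{1-e^{-t}},\qquad p_{a,b}(t)=\sum_j\frac{t^j}{j!}\,m(a_{(j)}b).
\end{equation}

Fix $K>0$. We write $\Av_k$ for the average over the integers $k$ with $K\leq\beta k\leq2K$.

\begin{pp}\label{lln}
Let $a,b\in Q_h$ with $h\geq1$. Choose a sign, and put $N_k=x(a,\pm k)x(b,\mp k)$. Let $\varphi_k$ be uniformly bounded scalars and let $C$ be a weight-preserving contraction. Both may depend on $\beta$. Then, as $\beta\to0$,
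\[
\Av_k\,\varphi_k\big(\tau_\beta(CN_k)-\tau_\beta(C)\tau_\beta(N_k)\big)\to0.
\]
\end{pp}

\begin{proof}
By \eqref{adj}, $N_k^\dagger=x(\ovl b,\pm k)x(\ovl a,\mp k)$. Consider $\tau_\beta(N_k^\dagger N_l)$ along a sequence with $\beta k\to t$ and $\beta l\to s$, where $t,s\in[K,2K]$. Assume either that $k=l$ throughout or that $t\neq s$. Then each sum of a subset of the four frequencies $k,-k,l,-l$ is either identically zero or, after multiplication by $\beta$, has a nonzero limit.

Apply \eqref{red} repeatedly, each time with $X$ a factor of type $x$. The factors $1-e^{-\beta k'}$ that occur are bounded away from zero. By \eqref{c1}--\eqref{c3}, each step merges two factors into one, with bounded coefficients. A factor of type $z$ is produced only by merging two factors of type $x$. So the process ends with words consisting of at most two factors of type $z$, whose expectations converge by lemma \ref{zero}. Therefore $\tau_\beta(N_k^\dagger N_l)$ is bounded.

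Every use of \eqref{c2} or \eqref{c3} contributes a factor tending to zero. If $t\neq s$, the only surviving terms are those in which the two factors of $N_k^\dagger$ are merged with each other, and likewise those of $N_l$. Lemma \ref{zero} and \eqref{two} then show that
\[
\Gamma_{k,l}:=\tau_\beta(N_k^\dagger N_l)-\ovl{\tau_\beta(N_k)}\,\tau_\beta(N_l)\to0.
\]

By compactness of $[K,2K]$, the numbers $\Gamma_{k,k}$ are uniformly bounded for small $\beta$. For each $\epsilon>0$ we also have $\Gamma_{k,l}\to0$ uniformly on $\beta|k-l|\geq\epsilon$. By the Cauchy--Schwarz inequality all the $\Gamma_{k,l}$ are uniformly bounded. The pairs with $\beta|k-l|<\epsilon$ form a proportion $O(\epsilon)+o(1)$ of all pairs. Hence
\[
Y:=\Av_k\,\varphi_k\big(N_k-\tau_\beta(N_k)\big)
\]
satisfies $\|Y\|_\beta\to0$. The expression in the statement equals $\tau_\beta(CY)$, and $|\tau_\beta(CY)|\leq\|Y\|_\beta$.
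\end{proof}

\subsection{The dichotomy}

Let $V$ be a subalgebra, and write $P=P_V$ and $P'=P_{\Theta V}$. The modes of $V$ preserve the range of $P$, but their adjoints need not. The next lemma says that the adjoints do so asymptotically.

\begin{lm}\label{hankel}
Let $h\geq1$, $W=V\cap Q_h$, and $u\in W+\ovl W$. For either sign,
\[
\Av_k\,\|(1-P)\,x(u,\pm k)\,P\|_\beta^2\to0.
\]
\end{lm}

\begin{proof}
For $u\in W$ the operator is zero, so we may take $u=\ovl y$ with $y\in W$. Let $n=\mp k$ and $X=x(y,n)$. Then $X^\dagger=x(u,\pm k)$ and $PXP=XP$. Using \eqref{kms},
\begin{align*}
\|(1-P)X^\dagger P\|_\beta^2&=\tau_\beta(PXX^\dagger)-\tau_\beta(XPX^\dagger P)\\
&=\tau_\beta(PXX^\dagger)-e^{\beta n}\tau_\beta(PX^\dagger PXP)\\
&=\tau_\beta\big(P(XX^\dagger-e^{\beta n}X^\dagger X)\big).
\end{align*}
By \eqref{kms} again, $\tau_\beta(XX^\dagger-e^{\beta n}X^\dagger X)=0$. Now apply proposition \ref{lln} with $C=P$ to each of the two terms.
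\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Since $\Theta V\neq V$, there is $h\geq1$ such that $W=V\cap Q_h$ differs from $\ovl W$. Then $\dim(W+\ovl W)>\dim W$. So we can choose $0\neq w\in W+\ovl W$ with $(w,W)=0$. As $w$ is quasi-primary, it is orthogonal under the bilinear form to $L_{-1}V$, as well as to the weight spaces of weight other than $h$. Thus $w\in V^\circ$.

Put $X_k=x(w,k)$. By lemma \ref{basic}, $X_kV\subset(\Theta V)^\perp$. In other words,
\begin{equation}\label{orth}
P'X_kP=0.
\end{equation}

By \eqref{norm} we have $w_{(2h-1)}\ovl w=\|w\|^2\Omega$. So the polynomial $p_{w,\ovl w}$ in \eqref{two} has leading coefficient $\|w\|^2/(2h-1)!>0$. It is real-valued for $t>0$, since $\tau_\beta(X_kX_k^\dagger)\geq0$. Choose $K$ so large that $p_{w,\ovl w}\geq2$ on $[K,2K]$. For small $\beta$ we then have
\begin{equation}\label{low}
\Av_k\,e^{-\beta k}\tau_\beta(X_kX_k^\dagger)\geq e^{-2K}.
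\end{equation}

By \eqref{orth},
\[
P'PX_k=-P'(1-P)X_kP+P'PX_k(1-P).
\]
Left multiplication by a projection does not increase $\|\cdot\|_\beta$, and \eqref{kms} gives
\[
\|PX_k(1-P)\|_\beta^2=e^{-\beta k}\|(1-P)X_k^\dagger P\|_\beta^2.
\]
Both $w$ and $\ovl w$ belong to $W+\ovl W$. Lemma \ref{hankel} therefore shows that $\Av_k\|P'PX_k\|_\beta^2\to0$.

On the other hand, by \eqref{kms} and proposition \ref{lln} with $C=PP'P$,
\begin{align*}
\Av_k\|P'PX_k\|_\beta^2&=\Av_k\,e^{-\beta k}\tau_\beta(PP'P\,X_kX_k^\dagger)\\
&=\tau_\beta(PP'P)\,\Av_k\,e^{-\beta k}\tau_\beta(X_kX_k^\dagger)+o(1).
\end{align*}
Together with \eqref{low}, this yields $\tau_\beta(PP')=\tau_\beta(PP'P)\to0$.
\end{proof}

When $V$ has positive density, theorem \ref{B} says that $E_V$ fails to be bounded in almost every direction.

\begin{co}
Let $V$ be a self-dual subalgebra with $\Theta V\neq V$ and $\liminf_{\beta\to0}\tau_\beta(P_V)>0$. For $R>0$, let $d_n(R)$ be the number of singular values of $E_V|_{U_n}$ in $(0,R]$. Then
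\[
\lim_{\beta\to0}\frac{\sum_nd_n(R)e^{-\beta n}}{\sum_n\dim(V_n)e^{-\beta n}}=0.
\]
\end{co}

\begin{proof}
The kernel of $E_V$ is $(\Theta V)^\perp$. Hence $E_VP'v=v$ for $v\in V$, and $E_V:\Theta V\to V$ is the inverse of $P':V\to\Theta V$. So the nonzero singular values of $E_V$ are the reciprocals of those of $P'P$. It follows that $d_n(R)\leq R^2\,\Tr_{U_n}(PP')$. Now apply theorem \ref{B}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of theorem \ref{C}]
The bilinear form of $U$ restricts to a nonzero invariant form on the simple VOA $V$. Hence $V$ is a self-dual subalgebra. Automorphisms preserve this form, so $E_{gV}=gE_Vg^{-1}$. Thus (b)$\Leftrightarrow$(c) is theorem \ref{A}, and (d)$\Rightarrow$(b) is theorem \ref{B}. The implication (b)$\Rightarrow$(a) is clear.

Assume (a). By (R3) applied to $V$, there is a unitary structure on $U$ for which $V$ is a unitary subalgebra. By (R4) its inner product is $\bk{g\,\cdot|g\,\cdot}$ for some $g\in\Aut(U)$. Its PCT operator is then $g^{-1}\Theta g$, which proves (b).

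Assume (b). Then $P_{gV}P_{\Theta gV}=P_{gV}$, and $\tau_\beta(P_{gV})$ is the ratio of the characters of $V$ and $U$. Both VOAs are strongly rational and unitary, and they have the same central charge. By (R1) and \eqref{mod}, this ratio tends to the quotient of their vacuum $S$-coefficients, which is nonzero. This proves (d). The last assertion of the theorem follows from (R3).
\end{proof}

\begin{eg}\label{ex}
Let $U$ be the lattice VOA of the root lattice $A_1$, with its unitary action of $SO(3)$. Let $J$ be the self-adjoint generator of rotations about one axis, and let $\gamma$ be a rotation by $\pi$ about a perpendicular axis. For $t>0$ set $g=e^{tJ}\in\Aut(U)$ and $V=g(U^\gamma)$. Then $V$ is isomorphic to the strongly rational unitary VOA $U^\gamma$. Since $\gamma J\gamma^{-1}=-J$,
\[
E_V=\tfrac12(1+g\gamma g^{-1})=\tfrac12(1+e^{2tJ}\gamma).
\]
For each integer $j\geq0$, the space $U_{j^2}$ contains the spin $j$ representation. Hence $\|E_V|_{U_{j^2}}\|\geq(e^{2tj}-1)/2$, and $V$ is not a unitary subalgebra. So the automorphism in theorem \ref{C} is necessary. This $V$ has density $1/2$, and by theorem \ref{B} it is asymptotically orthogonal to $\Theta V$, however small $t$ is.
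\end{eg}

By theorem \ref{C}, the descent problem is equivalent to showing that the orbit of $V$ under $\Aut(U)$ always contains a subalgebra which is not asymptotically orthogonal to its conjugate. We have not been able to prove this.

\end{document}
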